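\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\rd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bfv}{{\bf v}}
\newcommand{\bfu}{{\bf u}}
\newcommand{\bfx}{{\bf x}}
\newcommand{\bfy}{{\bf y}}
\newcommand{\bfe}{{\bf e}}
\newcommand{\veps}{\varepsilon}

\begin{document}

\title{Vorticity growth for every bi-rotational Euler flow without swirl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study incompressible Euler flows in $\bbR^d$, $d\ge4$, that are bi-rotational and have no swirl. We prove that every nonzero flow in this class with bounded, compactly supported vorticity either breaks down in finite time, or has vorticity that grows at least like a power of $t$ outside a set of times of density zero. There is no condition on the sign, the shape or the size of the data. The proof rests on a Morawetz-type estimate, which forces the kinetic energy out of every bounded set in time average. We also prove global regularity for all smooth data with compactly supported vorticity when $d\le6$. This removes the vanishing condition on the axes that was needed so far for $d=5,6$. Thus, in dimensions four, five and six, all these smooth flows are global, and only the zero flow has bounded vorticity.
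\end{abstract}

\maketitle

\section{Introduction}

We consider the Euler equations
\begin{equation}\label{eq:euler}
\rd_t\bfv+\bfv\cdot\nb\bfv+\nb p=0,\qquad \nb\cdot\bfv=0
\end{equation}
in $\bbR^d=\bbR^{n+1}\times\bbR^{m+1}$, where $n,m\ge1$. Let $r$ and $s$ be the lengths of the two components of $\bfx\in\bbR^d$. A flow is \emph{bi-rotational without swirl} if
\begin{equation}\label{eq:ansatz}
\bfv(t,\bfx)=u^r(t,r,s)\,\bfe_r+u^s(t,r,s)\,\bfe_s .
\end{equation}
We write $\bfu=(u^r,u^s)$ and
\[
N=n+m=d-2,\qquad \Pi=(0,\infty)^2,\qquad b=r^ns^m,\qquad d\mu=b\,drds .
\]
Up to a constant factor, $\mu$ is the image of the Lebesgue measure of $\bbR^d$. Unless another measure is indicated, $L^p$ norms are taken with respect to $\mu$.

The vorticity tensor $\omega^{i,j}=\rd_jv^i-\rd_iv^j$ is determined by the scalar vorticity $w=\rd_ru^s-\rd_su^r$, and $|\boldsymbol\omega|$ is a constant multiple of $|w|$. In terms of the relative vorticity $\xi=w/b$, the equations read
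\begin{equation}\label{eq:transport}
\rd_t\xi+u^r\rd_r\xi+u^s\rd_s\xi=0,\qquad \rd_r(bu^r)+\rd_s(bu^s)=0 .
\end{equation}

By a \emph{solution} on $[0,T^*)$ we mean a finite-energy solution of \eqref{eq:euler} of the form \eqref{eq:ansatz} whose vorticity is bounded, and is supported in a bounded set, on each interval $[0,T]$ with $T<T^*$. This covers smooth solutions, the Yudovich-type solutions of \cite{EL} and the patches of \cite{JL}, whenever the initial vorticity has compact support. As usual in this class (see \cite{Chemin,Danchin}), the velocity is log-Lipschitz and the energy is conserved. The flow map $\Phi_t$ preserves $\Pi$ and $\mu$, and $\xi$ is constant along trajectories. Hence the three quantities
\[
E=\int_\Pi|\bfu|^2d\mu,\qquad \Gamma=\iint_\Pi|w|\,drds=\nrm{\xi}_{L^1},\qquad V=\mu(\{w\ne0\})
\]
are finite and do not depend on time.

\subsection{Main results}

Egamberganov and Lim \cite{EL} bounded the growth of $w$ from above. Our first theorem bounds it from below, for all solutions. Since $r$ and $s$ can be interchanged, we may assume $n\le m$.

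\begin{thm}\label{thm:growth}
Let $n\le m$ and
\[
\gamma_*=\frac{n}{2n+m+1}.
\]
Let $\bfv$ be any nonzero solution on $[0,T^*)$.
\begin{itemize}
\item[(i)] For each $\veps>0$ there is $C=C(n,m,\veps,E,\Gamma,V)$ such that, for all $M\ge1$ and $0<T<T^*$,
\begin{equation}\label{eq:measure}
\big|\{t\in[0,T]:\nrm{w(t)}_{L^2}\le M\}\big|\le C\,T^{3/4}M^{\frac1{4\gamma_*}+\veps}.
\end{equation}
\item[(ii)] Suppose that $T^*=\infty$, and let $0<\gamma<\gamma_*$ and $2\le p\le\infty$. Then
\[
\nrm{w(t)}_{L^p}\ge t^\gamma
\]
for all $t$ outside a set of density zero. Moreover, there is $c>0$ such that $\sup_{t\le T}\nrm{w(t)}_{L^p}\ge cT^\gamma$ for all $T\ge1$.
\item[(iii)] If $T^*=\infty$ and $w_0$ does not change sign, then $\lim_{t\to\infty}\nrm{w(t)}_{L^p}=\infty$ for all $2\le p\le\infty$.
\end{itemize}
\end{thm}

The growth is a consequence of the following dispersive estimate. Put
\[
G_L(t)=\int_0^L\!\!\int_0^L\Big(\frac sr\,(u^r)^2+\frac rs\,(u^s)^2\Big)drds .
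\]

\begin{thm}\label{thm:morawetz}
There is $C=C(n,m)$ such that every solution satisfies, for all $L>0$ and $0<T<T^*$,
\begin{equation}\label{eq:morawetz}
\int_0^TG_L(t)\,dt\le C\big(\Gamma L^2+TEL^{2-d}\big).
\end{equation}
In particular, for a nonzero solution and all $\ell>0$,
\begin{equation}\label{eq:decay}
\frac1T\int_0^T\!\!\int_{\{r,s\le\ell\}}|\bfu|^2\,d\mu\,dt\le CE\Big(\frac{\Gamma\ell^d}{ET}\Big)^{1-\frac2d}.
\end{equation}
\end{thm}

The global existence theorem of \cite{EL} requires $w_0/(r^ns^m)\in L^\infty$. Smooth data need not satisfy this when $d=5,6$, as is pointed out there. Our last theorem does without this hypothesis.

\begin{thm}\label{thm:GWP}
Let $4\le d\le6$. Let $\bfv_0\in L^2(\bbR^d)$ be a smooth divergence-free field of the form \eqref{eq:ansatz} with compactly supported vorticity. Then the smooth solution of \eqref{eq:euler} with initial datum $\bfv_0$ exists for all time.
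\end{thm}

\begin{cor}\label{cor:all}
Let $d\ge4$, and let $\bfv_0\ne0$ be a smooth finite-energy datum of the form \eqref{eq:ansatz} with compactly supported vorticity. Then the vorticity of the maximal smooth solution is unbounded. If $d\le6$, the solution is global and grows as in Theorem \ref{thm:growth}(ii), with
\[
\gamma_*=\tfrac14,\ \tfrac15,\ \tfrac16,\ \tfrac27\qquad\text{for}\qquad (n,m)=(1,1),\ (1,2),\ (1,3),\ (2,2).
\]
\end{cor}

Indeed, a finite lifespan forces unbounded vorticity by the Beale--Kato--Majda criterion \cite{BKM,KP}, and an infinite lifespan does so by Theorem \ref{thm:growth}. In $\bbR^4$, Corollary \ref{cor:all} and \cite[Theorem 1.2]{EL} give polynomial bounds on both sides for every such datum:
\[
c_\gamma T^\gamma\le\sup_{t\le T}\nrm{w(t)}_{L^\infty}\le CT^4\qquad(T\ge1,\ \gamma<1/4).
\]

\begin{remark}
By \eqref{eq:decay}, no nonzero global solution has a precompact orbit in $L^2(\bbR^d)$. In particular, none is steady, periodic or quasi-periodic. Both structural assumptions are needed. Axisymmetric flows without swirl include Hill's vortex, which translates without changing shape. If swirl is allowed, then $f(|\bfx|)(-x_2,x_1,-x_4,x_3)$ is a smooth steady flow in $\bbR^4$, invariant under $SO(2)\times SO(2)$, for every $f\in C_c^\infty(0,\infty)$.
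\end{remark}

\begin{remark}
We do not claim that $\gamma_*$ is optimal. We do not show that the upper bounds of \cite{EL} are attained, and for $d\ge7$ we do not decide between blow-up and growth in infinite time. For vorticity that changes sign, we do not know whether the exceptional times in Theorem \ref{thm:growth}(ii) can occur.
\end{remark}

\subsection{Literature review}

\subsubsection{Axisymmetric solutions in 3D}

Smooth axisymmetric flows without swirl in $\bbR^3$ are global \cite{UY,Danchin}. Childress \cite{Childress} predicted that their vorticity grows at most like $t^{4/3}$, and Lim and Jeong \cite{LJ} proved this bound. Del Pino, Juneman, Musso and Wei \cite{DJMW} have recently constructed a pair of vortex patches that attains it.

Lower bounds for whole classes of data are known for anti-parallel flows, whose vorticity is odd across a plane and has one sign on each side. Choi and Jeong \cite{CJ} found two monotone moments for these flows. Their growth rates were improved by Gustafson, Miller and Tsai \cite{GMT}, by Egamberganov and Yao \cite{EY}, and by Cao, Fan and Qin \cite{CFQ}, who introduced further monotone moments. We take from \cite{EY} the idea of writing the derivative of a moment as a quadratic form in the velocity and then integrating in time. In these works, the sign condition is what keeps a monotone moment bounded.

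Outside the swirl-free class, finite-time singularities have been announced for specially constructed smooth data; see for instance \cite{ABC}. Theorem \ref{thm:growth} is of a different nature, since it concerns every nonzero element of an infinite-dimensional linear space of data.

\subsubsection{High dimension}

Shao, Wei and Zhang \cite{SWZ} proved global regularity for axisymmetric flows without swirl when $d\le6$, and their result allows unbounded relative vorticity. Theorem \ref{thm:GWP} is the bi-rotational counterpart for smooth data. The additional difficulty is that $b$ is unbounded on every strip around an axis.

Bi-rotational flows appear in the work of Khesin and Yang \cite{KY}. Choi, Jeong and Lim \cite{CJL} proved global regularity for $d=4$. Egamberganov and Lim \cite{EL} treated $d=4,5,6$ for bounded $\xi$, with the upper bounds $t^4$, $t^{12}$ and $e^{Ct}$.

The work closest to Theorems \ref{thm:growth} and \ref{thm:morawetz} is that of Jeong and Lim \cite{JL}. They showed that $\iint r^{n+1}w\,drds$ increases and that $\iint s^{m+1}w\,drds$ decreases. They deduced, without a rate, that the support of a one-signed patch cannot stay bounded, and they asked whether $\nrm{w(t)}_{L^\infty}\to\infty$ for a global patch. Theorem \ref{thm:growth}(iii) gives a positive answer. To our knowledge, growth of the vorticity had not been proved for any bi-rotational flow in $\bbR^d$.

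\subsection{Key ideas}

\subsubsection{A coercive moment}

Consider the quadratic polynomial
\begin{equation}\label{eq:tau}
\tau=\tfrac12(mr^2-ns^2).
\end{equation}
Its zero set is the ray through the maxima of $b$ on the circles $r^2+s^2=\text{const}$. When $n=m$, this is the diagonal along which the model dipole of \cite{EL} travels. We show that the time derivative of $\iint\tau w\,drds$ controls both components of the velocity, whatever the sign of $w$. It thus plays the role of the multiplier identity of Morawetz \cite{Morawetz} for wave equations.

\subsubsection{Truncation}

Without a sign condition, this moment has no a priori bound. We replace $\tau$ by a bounded function of $\tau$, so that the moment is controlled by $\Gamma$. The difficulty lies near the axes. There $b$ vanishes, and the errors caused by a general cutoff are not controlled by the energy. We choose the truncation so that the quadratic form stays positive near the axes. The remaining error is supported where $r\simeq s$, and there it is bounded by the energy.

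\subsubsection{From dispersion to growth}

The vorticity occupies a fixed volume. Far from the origin, a set of this volume is either very close to an axis or has a very small cross-section in $\Pi$. In both cases it can carry a fixed amount of energy only if $w$ is large. So the escape of the energy forces the vorticity to grow. An anisotropic Sobolev inequality makes this quantitative.

\subsubsection{Particles near the axes}

For smooth data, $\xi$ is large only on particles that start close to an axis. We show that in finite time these particles neither leave a thin strip around that axis nor travel far along it. This step uses only the conserved norms $\nrm{\xi}_{L^p}$. On the other particles $\xi$ is bounded, and the energy then controls the velocity.

\subsection{Organization}

Section \ref{sec:BS} contains two estimates for the Biot--Savart law. Theorem \ref{thm:morawetz} is proved in Section \ref{sec:decay}, and Theorem \ref{thm:growth} in Section \ref{sec:growth}. Section \ref{sec:gwp} contains the proof of Theorem \ref{thm:GWP} and is independent of Sections \ref{sec:decay} and \ref{sec:growth}. Implicit constants may always depend on $n$ and $m$.

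\section{The Biot--Savart law}\label{sec:BS}

The velocity is given by $v^i=\sum_j\rd_j\Delta^{-1}\omega^{i,j}$. We abbreviate this as $\bfv=\mathcal K*\boldsymbol\omega$. The kernel $\mathcal K$ is homogeneous of degree $1-d$ and harmonic away from the origin. If the vorticity is bounded and compactly supported, then
\begin{equation}\label{eq:basic}
\nb\bfv\in L^p(\bbR^d)\quad(2\le p<\infty),\qquad |\bfv|+|\bfx||\nb\bfv|=O(|\bfx|^{1-d})\quad(|\bfx|\to\infty).
\end{equation}
The functions $|\nb_{r,s}\bfu|$, $|u^r|/r$ and $|u^s|/s$ are bounded pointwise by a multiple of $|\nb\bfv|$. Since $b^{-1/(p-1)}$ is locally integrable on $\overline\Pi$ for large $p$, H\"older's inequality shows that they belong to $L^1_{\rm loc}(\overline\Pi;drds)$. Also, $\bfu$ is continuous on $\overline\Pi$, with $u^r(0,s)=0$ and $u^s(r,0)=0$.

The next lemma follows from the kernel bounds in \cite[Section 4.1]{EL}. We include a short proof. Let $D$ denote the distance between $(r,s)$ and $(\bar r,\bar s)$.

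\begin{lem}\label{lem:kernel}
For $(r,s)\in\Pi$ we have
\[
|\bfu(r,s)|\lesssim\iint_\Pi\frac{|w(\bar r,\bar s)|}{D}\,d\bar rd\bar s,\qquad
\frac{|u^s(r,s)|}{s}\lesssim\iint_\Pi\frac{|w(\bar r,\bar s)|}{D(s+D)}\,d\bar rd\bar s .
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
Let $\bfx\in\bbR^d$ have radii $(r,s)$, and let $\mathcal O$ be the product of the spheres with radii $\bar r$ and $\bar s$. Then $\mathcal O$ lies at distance $D$ from $\bfx$. Its intersection with a ball of radius $y$ has $N$-dimensional measure $\lesssim y^N$. Summing over dyadic $y\ge D$, we get
\begin{equation}\label{eq:orbit}
\int_{\mathcal O}|\bfx-\bfy|^{-N-k}\,d\mathcal H^N(\bfy)\lesssim D^{-k},\qquad k=1,2 .
\end{equation}
Since $d-1=N+1$, the case $k=1$ gives the first estimate. It also gives the second one for the part of $w$ in $\{D\le4s\}$.

The remaining part of $w$ generates a field that is equivariant under $O(m+1)$, so its component in $\bbR^{m+1}$ vanishes on $\{s=0\}$. The segment from $(r,0)$ to $(r,s)$ stays at distance at least $3D/4$ from every point with $D>4s$. By \eqref{eq:orbit} with $k=2$, the gradient of this field on the segment is $\lesssim\iint_{D>4s}|w|D^{-2}d\bar rd\bar s$. Integrating along the segment finishes the proof.
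\end{proof}

The second estimate is a variant of the energy-based velocity bound of Lim and Jeong \cite{LJ}.

\begin{lem}\label{lem:velocity}
If $|w|\le A(1+b)$ on $\Pi$, then $|\bfv(\bfx)|\lesssim(A+E^{1/2})(1+|\bfx|)^{N/4}$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:velocity}]
For $0<\ell\le1$, put $B=(r+\ell)^n(s+\ell)^m$, and let $\eta_\ell=\ell^{-d}\eta(\cdot/\ell)$, where $\eta$ is a radial mollifier supported in the unit ball. By the mean value property, $\mathcal K-\eta_\ell*\mathcal K$ is supported in the ball of radius $\ell$. By scaling, its $L^1$ norm is $C\ell$. Hence
\[
|\bfv-\eta_\ell*\bfv|(\bfx)\lesssim A\ell(1+B).
\]
The ball of radius $\ell$ around $\bfx$ has $\gtrsim B\ell^{-N}$ disjoint rotated copies, and they all carry the same energy. Therefore
\[
|\eta_\ell*\bfv|^2(\bfx)\lesssim\ell^{-d}\,\frac{E\ell^N}{B}=\frac{E}{\ell^2B}.
\]
By continuity, there is $\ell\in(0,1]$ with $\ell^4B^3=1$. For this choice, $\ell B=(\ell^2B)^{-1/2}=B^{1/4}\le(1+|\bfx|)^{N/4}$.
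\end{proof}

\section{Local energy decay}\label{sec:decay}

\subsection{The derivative of a moment}

For a function $\varphi$ on $\overline\Pi$, define the quadratic form
\begin{equation}\label{eq:form}
\begin{aligned}
\mathcal B_\varphi(\bfu)={}&\Big(\varphi_{rs}-\frac nr\varphi_s\Big)(u^r)^2+\Big(\frac ms\varphi_r-\varphi_{rs}\Big)(u^s)^2\\
&+\Big(\varphi_{ss}-\varphi_{rr}+\frac nr\varphi_r-\frac ms\varphi_s\Big)u^ru^s .
\end{aligned}
\end{equation}
For $\varphi=r^{n+1}$ and $\varphi=s^{m+1}$, the following identity is due to Jeong and Lim \cite{JL}.

\begin{lem}\label{lem:identity}
Let $\varphi\in C^{1,1}_{\rm loc}(\overline\Pi)$ satisfy $|\nb\varphi|+|\nb^2\varphi|\lesssim(1+r+s)^{d-1}$. For every solution,
\begin{equation}\label{eq:identity}
\frac d{dt}\iint_\Pi\varphi w\,drds=\iint_\Pi\mathcal B_\varphi(\bfu)\,drds
+\frac12\int_{\{s=0\}}\varphi_r(u^r)^2dr-\frac12\int_{\{r=0\}}\varphi_s(u^s)^2ds .
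\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:identity}]
Since $\xi$ is transported and $\mu$ is preserved, $\iint\varphi w(t)\,drds=\iint(\varphi\circ\Phi_t)w_0\,drds$. So the left side of \eqref{eq:identity} equals $\iint w\,\bfu\cdot\nb\varphi\,drds$.

Put $h=nu^r/r+mu^s/s$ and $g=\frac12\big((u^s)^2-(u^r)^2\big)$. The divergence condition is $\rd_ru^r+\rd_su^s=-h$, and it gives
\[
wu^r=\rd_r(u^ru^s)+\rd_sg+hu^s,\qquad wu^s=\rd_rg-\rd_s(u^ru^s)-hu^r .
\]
Multiply these by $\varphi_r$ and $\varphi_s$, respectively, add, and integrate by parts. This is justified by \eqref{eq:basic} and the observations following it, and there is no contribution from infinity. The integrand in $\Pi$ becomes
\[
(\varphi_{ss}-\varphi_{rr})u^ru^s-2g\varphi_{rs}+h(u^s\varphi_r-u^r\varphi_s)=\mathcal B_\varphi(\bfu).
\]
Since $u^ru^s=0$ on the axes, the boundary terms are $-\int_{\{s=0\}}g\varphi_r\,dr-\int_{\{r=0\}}g\varphi_s\,ds$. These are the last two terms of \eqref{eq:identity}.
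\end{proof}

\subsection{A bounded multiplier}

With $\tau$ as in \eqref{eq:tau}, let
\[
F(y)=\int_0^y\min\{1,|z|^{-3/2}\}\,dz,\qquad \varphi=F(\tau).
\]
Then $|\varphi|\le3$, and $\varphi$ satisfies the hypotheses of Lemma \ref{lem:identity}. Also $\varphi_r\ge0\ge\varphi_s$, so the two boundary terms in \eqref{eq:identity} have the favorable sign.

\begin{lem}\label{lem:coercive}
There are $c,C>0$, depending only on $n$ and $m$, such that at almost every point of $\Pi$ and for all $\bfu\in\bbR^2$,
\begin{equation}\label{eq:coercive}
\mathcal B_\varphi(\bfu)\ge c\,F'(\tau)\Big(\frac sr(u^r)^2+\frac rs(u^s)^2\Big)-C\,b\,|\bfu|^2 .
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:coercive}]
Put $X=n\sqrt{s/r}\,u^r$ and $Y=m\sqrt{r/s}\,u^s$. Since $\tau_r=mr$ and $\tau_s=-ns$, formula \eqref{eq:form} gives
\begin{equation}\label{eq:Btau}
\mathcal B_\tau=X^2+Y^2+\Big(2-\frac1n-\frac1m\Big)XY\ge\frac12\Big(\frac1n+\frac1m\Big)(X^2+Y^2).
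\end{equation}
By the chain rule, $\mathcal B_\varphi=F'(\tau)\mathcal B_\tau+F''(\tau)\mathcal R$, where
\begin{align*}
\mathcal R&=nm\,rs\big((u^s)^2-(u^r)^2\big)+(n^2s^2-m^2r^2)u^ru^s\\
&=-\frac{mr^2}{n}X^2+\frac{ns^2}{m}Y^2+\Big(\frac{ns^2}{m}-\frac{mr^2}{n}\Big)XY .
\end{align*}
Where $|\tau|<1$ we have $F''=0$, and \eqref{eq:coercive} follows from \eqref{eq:Btau}.

Interchanging $(r,n,u^r)$ with $(s,m,u^s)$ changes the signs of $\tau$, $F''(\tau)$ and $\mathcal R$, and leaves $\mathcal B_\tau$ unchanged. So it remains to treat the region $\tau>1$, for arbitrary $n,m\ge1$. There we put $\lambda=ns^2/(mr^2)\in(0,1)$. Then
\[
F''(\tau)=-\frac{3F'(\tau)}{2\tau}=-\frac{3F'(\tau)}{(1-\lambda)mr^2},
\]
and therefore
\begin{equation}\label{eq:lambda}
\frac{\mathcal B_\varphi}{F'(\tau)}=\mathcal B_\tau+\frac{3}{1-\lambda}\Big[\frac1nX^2-\frac\lambda mY^2+\Big(\frac1n-\frac\lambda m\Big)XY\Big].
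\end{equation}
At $\lambda=0$, the right side is
\[
\Big(1+\frac3n\Big)X^2+Y^2+\Big(2+\frac2n-\frac1m\Big)XY .
\]
This form is positive definite, because
\[
\Big(2+\frac2n-\frac1m\Big)^2<\Big(2+\frac2n\Big)^2\le4\Big(1+\frac3n\Big).
\]
By continuity, there is $\lambda_0=\lambda_0(n,m)\in(0,1)$ such that \eqref{eq:lambda} is at least $c(X^2+Y^2)$ for $\lambda\le\lambda_0$. This proves \eqref{eq:coercive} for such $\lambda$.

If $\tau>1$ and $\lambda>\lambda_0$, then $r\simeq s\gtrsim1$. Since $|F''|\le3/2$ and $N\ge2$, we get
\[
|F''(\tau)\mathcal R|\lesssim(r^2+s^2)|\bfu|^2\lesssim b|\bfu|^2 .
\]
Together with \eqref{eq:Btau}, this gives \eqref{eq:coercive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:morawetz}]
Apply Lemma \ref{lem:identity} to $\varphi_L=F(\tau/L^2)$. The coefficients of $\mathcal B_{\varphi_L}$ at $(r,s)$ are $L^{-2}$ times those of $\mathcal B_\varphi$ at $(r/L,s/L)$. Also, $F'(\tau/L^2)\gtrsim1$ on $(0,L]^2$. So Lemma \ref{lem:coercive} gives
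\[
\frac d{dt}\iint_\Pi\varphi_Lw\,drds\ge cL^{-2}G_L(t)-CL^{-d}E .
\]
The moment on the left is bounded by $3\Gamma$ in absolute value. Integrating over $[0,T]$, we obtain \eqref{eq:morawetz}.

Now take $L=(ET/\Gamma)^{1/d}$. Then \eqref{eq:morawetz} says that the average of $G_L$ over $[0,T]$ is $\lesssim EL^{-N}$. For $\ell\le L$ we have $\int_{\{r,s\le\ell\}}|\bfu|^2d\mu\le\ell^NG_L$, and \eqref{eq:decay} follows. For $\ell>L$, \eqref{eq:decay} follows from the conservation of energy.
\end{proof}

\section{Growth of the vorticity}\label{sec:growth}

In this section $\bfv$ is a nonzero solution, and implicit constants may also depend on $E$, $\Gamma$ and $V$.

\subsection{Localization of the energy}

By \eqref{eq:transport}, there is a function $\Psi$ that vanishes on both axes and satisfies
\[
\rd_r\Psi=bu^s,\qquad \rd_s\Psi=-bu^r .
\]
Integrating along circles and using \eqref{eq:basic}, we see that $\Psi$ is bounded. An integration by parts then gives
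\begin{equation}\label{eq:energy}
E=-\iint_\Pi\Psi w\,drds .
\end{equation}
We will use Hardy's inequality $\int_0^af^2y^{-k-2}dy\le\frac{4}{(k+1)^2}\int_0^a(f')^2y^{-k}dy$, valid when $f(0)=0$. With $k=n$ and $k=m$, it yields
\begin{equation}\label{eq:hardy}
\int_0^a\frac{\Psi^2}{r^2b}\,dr\le\int_0^a(u^s)^2b\,dr,\qquad
\int_0^a\frac{\Psi^2}{s^2b}\,ds\le\int_0^a(u^r)^2b\,ds\qquad(a>0).
\end{equation}

For a rectangle $Q=[\rho,2\rho]\times[\sigma,2\sigma]$, we put $b_Q=\rho^n\sigma^m$ and
\[
e^r_Q(t)=\int_{\{r\le4\rho,\ s\le4\sigma\}}(u^r)^2d\mu,\qquad
e^s_Q(t)=\int_{\{r\le4\rho,\ s\le4\sigma\}}(u^s)^2d\mu .
\]

\begin{lem}\label{lem:sobolev}
For $2\le q<\infty$, we have $\nrm{\Psi}_{L^q(Q;drds)}\lesssim_q(\rho\sigma)^{1/q}\,b_Q^{1/2}\,(e^r_Qe^s_Q)^{1/4}$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:sobolev}]
All norms in this proof are taken with respect to $drds$. Let $f=\chi(r/\rho)\chi(s/\sigma)\Psi$, where $\chi\in C_c^\infty(1/2,4)$ equals $1$ on $[1,2]$. On the support of $f$ we have $b\simeq b_Q$. Hence, by \eqref{eq:hardy},
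\[
\nrm{\rd_rf}_{L^2}^2\lesssim b_Qe^s_Q,\qquad \nrm{\rd_sf}_{L^2}^2\lesssim b_Qe^r_Q .
\]
The planar Sobolev inequality gives $\nrm{f}_{L^q}\lesssim_q|\operatorname{supp}f|^{1/q}\nrm{\nb f}_{L^2}$. Apply it to $f(\kappa r,s/\kappa)$ and optimize over $\kappa>0$. The result is
\[
\nrm{f}_{L^q}\lesssim_q(\rho\sigma)^{1/q}\nrm{\rd_rf}_{L^2}^{1/2}\nrm{\rd_sf}_{L^2}^{1/2}.\qedhere
\]
\end{proof}

When $w$ is bounded in $L^2$, the integral \eqref{eq:energy} is concentrated on a few such rectangles.

\begin{lem}\label{lem:localize}
There is $M_0\ge2$ with the following property. For each $M\ge M_0$ there is a time-independent family $\mathcal F_M$ of $O((\log M)^2)$ rectangles, all with $\rho,\sigma\gtrsim1/M$, such that whenever $\nrm{w(t)}_{L^2}\le M$,
\begin{equation}\label{eq:loc1}
\frac E2\le\sum_{Q\in\mathcal F_M}\iint_Q|\Psi w|\,drds .
\end{equation}
At these times, for every $\veps>0$ and $Q\in\mathcal F_M$,
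\begin{equation}\label{eq:loc2}
\iint_Q|\Psi w|\,drds\lesssim_\veps M^\veps\min\{b_Q^{1/2},Mb_Q^{-1/2}\}\,(e^r_Qe^s_Q)^{1/4}.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:localize}]
Let $\delta=E^{1/2}/(8M)$. By the Cauchy--Schwarz inequality and \eqref{eq:hardy},
\[
\iint_{\{r\le\delta\}}|\Psi w|\,drds\le\delta\Big(\iint_\Pi\frac{\Psi^2}{r^2b}\,drds\Big)^{1/2}\nrm{w}_{L^2}\le\frac E8 .
\]
The same bound holds on $\{s\le\delta\}$. We cover the rest of $\Pi$ by the rectangles with $\rho=2^j\delta$ and $\sigma=2^k\delta$, where $j,k\ge0$ are integers.

Since $w$ vanishes outside a set of $\mu$-measure $V$, on each of these rectangles we have
\[
\nrm{w}_{L^1(Q;drds)}\le\min\{\Gamma,MV^{1/2}/b_Q\},\qquad \nrm{w}_{L^2(Q;drds)}\le Mb_Q^{-1/2}.
\]
Let $0<\theta\le1/4$ and $q=2/\theta$. The norm of $w$ in $L^{q'}(Q;drds)$ is at most the product of the two norms above, raised to the powers $1-\theta$ and $\theta$. We combine this with Lemma \ref{lem:sobolev}, and we note that $M^2\rho\sigma/b_Q=M^2\rho^{1-n}\sigma^{1-m}\lesssim M^N$. This gives
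\begin{equation}\label{eq:cell}
\iint_Q|\Psi w|\,drds\lesssim_\theta M^{N\theta/2}\min\{1,M/b_Q\}^{1-\theta}\,b_Q^{1/2}\,(e^r_Qe^s_Q)^{1/4}.
\end{equation}

Let $\mathcal F_M$ consist of the rectangles with $b_Q\le M^{10N}$. Since $b_Q=2^{nj+mk}\delta^N$, there are $O((\log M)^2)$ of them, and the sum of $b_Q^{-1/8}$ over all the rectangles is $\lesssim M^{N/8}$. For $Q\notin\mathcal F_M$ we use \eqref{eq:cell} with $\theta=1/4$, together with $e^r_Q,e^s_Q\le E$:
\[
\sum_{Q\notin\mathcal F_M}\iint_Q|\Psi w|\,drds\lesssim M^{\frac N8+\frac34}\sum_{Q\notin\mathcal F_M}b_Q^{-1/4}\lesssim M^{\frac N8+\frac34-\frac{10N}8+\frac N8}=M^{\frac34-N}.
\]
This sum is at most $E/4$ if $M_0$ is large. So \eqref{eq:loc1} follows from \eqref{eq:energy}.

For $Q\in\mathcal F_M$ we have $\min\{1,M/b_Q\}^{-\theta}\le M^{10N\theta}$. Hence \eqref{eq:loc2} follows from \eqref{eq:cell} with $11N\theta\le\veps$.
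\end{proof}

\subsection{Time averages}

Fix $0<T<T^*$, and let $\langle\cdot\rangle$ denote the average over $[0,T]$.

\begin{lem}\label{lem:average}
For every rectangle $Q$, we have $\langle e^r_Q\rangle\langle e^s_Q\rangle\lesssim\rho\sigma b_Q/T$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:average}]
Let $L=4\max\{\rho,\sigma,T^{1/d}\}$. By \eqref{eq:morawetz}, $\langle G_L\rangle\lesssim L^2/T$. The definition of $G_L$ then gives
\[
\langle e^r_Q\rangle\lesssim\frac\rho\sigma\,\frac{b_QL^2}{T},\qquad
\langle e^s_Q\rangle\lesssim\frac\sigma\rho\,\frac{b_QL^2}{T}.
\]
If $L=4\rho$, we use the second bound and $e^r_Q\le E$. If $L=4\sigma$, we use the first bound and $e^s_Q\le E$. If $L=4T^{1/d}$, then $b_Q\le\rho\sigma T^{(N-2)/d}$, and the product of the two bounds is
\[
\lesssim b_Q^2\,T^{\frac4d-2}\le\rho\sigma b_Q\,T^{\frac{N+2}d-2}=\frac{\rho\sigma b_Q}{T}.\qedhere
\]
\end{proof}

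\begin{proof}[Proof of Theorem \ref{thm:growth}]
\emph{Part (i).} The set in \eqref{eq:measure}, which we call $S$, increases with $M$. So we may assume that $M\ge M_0$. Integrate \eqref{eq:loc1} over $S$, and use \eqref{eq:loc2}, H\"older's inequality and Lemma \ref{lem:average}. We obtain
\begin{equation}\label{eq:S}
\frac{|S|}{T}\lesssim_\veps M^\veps\sum_{Q\in\mathcal F_M}\Big(\min\{b_Q^3,M^4b_Q^{-1}\}\,\frac{\rho\sigma}{T}\Big)^{1/4}.
\end{equation}
Since $n\le m$ and $\sigma\gtrsim1/M$, we have $(\rho\sigma)^n=b_Q\sigma^{n-m}\lesssim b_QM^{m-n}$. Considering the cases $b_Q\le M$ and $b_Q>M$, we find
\[
\min\{b_Q^3,M^4b_Q^{-1}\}\,\rho\sigma\lesssim\min\{b_Q^{3+\frac1n},M^4b_Q^{\frac1n-1}\}\,M^{\frac{m-n}n}\le M^{3+\frac1n+\frac{m-n}n}=M^{1/\gamma_*}.
\]
The sum in \eqref{eq:S} has $O((\log M)^2)$ terms. After renaming $\veps$, this proves \eqref{eq:measure}.

\emph{Part (ii).} By H\"older's inequality, $\nrm{w}_{L^2}\le V^{1/2-1/p}\nrm{w}_{L^p}$. So the times $t\le T$ with $\nrm{w(t)}_{L^p}<t^\gamma$ belong to the set in \eqref{eq:measure} with $M=CT^\gamma$. For $T\ge1$ and small $\veps$, this set has measure $O(T^{1-\kappa})$ with some $\kappa>0$. This proves the first claim. It also shows that, for large $T$, some $t\in[T/2,T]$ satisfies $\nrm{w(t)}_{L^p}\ge(T/2)^\gamma$. For the remaining values of $T$ we use $w_0\ne0$.

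\emph{Part (iii).} Suppose that $w\ge0$. Lemma \ref{lem:identity} with $\varphi=s^{m+1}/(m+1)$ gives
\[
\frac d{dt}\iint_\Pi\varphi w\,drds\le-n\iint_\Pi\frac{s^m}{r}(u^r)^2drds .
\]
The moment on the left is nonnegative, so $e^r_Q\in L^1(0,\infty)$ for every $Q$. If $w\le0$, the choice $\varphi=r^{n+1}/(n+1)$ shows in the same way that $e^s_Q\in L^1(0,\infty)$. In both cases, \eqref{eq:hardy} implies that
\[
I_\zeta(t)=\iint_\Pi\Psi\zeta\,drds
\]
belongs to $L^2(0,\infty)$ for every $\zeta\in C_c^\infty(\Pi)$.

We claim that $I_\zeta$ is Lipschitz. Let $Z(r,s)=\int_r^\infty\zeta(\bar r,s)\,d\bar r$, so that $I_\zeta=\int_\Pi u^sZ\,d\mu$. The function $Z$ is independent of $r$ near $r=0$ and vanishes near $s=0$. Hence $Z\bfe_s\in C_c^\infty(\bbR^d)$. Testing \eqref{eq:euler} with the Leray projection $\mathbb P(Z\bfe_s)$, we get $|I_\zeta'|\lesssim E\nrm{\nb\mathbb P(Z\bfe_s)}_{L^\infty}$, which proves the claim.

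It follows that $I_\zeta(t)\to0$ as $t\to\infty$. By \eqref{eq:hardy} and the conservation of energy, $\Psi(t)$ is bounded in $H^1(Q)$. Rellich's theorem now gives $\Psi(t)\to0$ in $L^2(Q)$ for every $Q$. Fix $M\ge M_0$. At any time with $\nrm{w(t)}_{L^2}\le M$, \eqref{eq:loc1} gives
\[
E\lesssim_M\sum_{Q\in\mathcal F_M}\nrm{\Psi(t)}_{L^2(Q)},
\]
and this fails for all large $t$. Thus $\nrm{w(t)}_{L^2}\to\infty$. The case $p>2$ follows from H\"older's inequality, as in (ii).
\end{proof}

\section{Global well-posedness of smooth solutions when $d\le6$}\label{sec:gwp}

Let $\bfv_0$ be as in Theorem \ref{thm:GWP}. We may assume that $n\le m$, so that $(n,m)$ is one of $(1,1)$, $(1,2)$, $(1,3)$, $(2,2)$.

The datum belongs to $H^k(\bbR^d)$ for every $k$, so it generates a unique maximal smooth solution on some interval $[0,T^*)$. By uniqueness, this solution is equivariant under $O(n+1)\times O(m+1)$, which means that it has the form \eqref{eq:ansatz}. By the Beale--Kato--Majda criterion \cite{BKM,KP}, $T^*$ can be finite only if $w$ is unbounded on $[0,T^*)\times\Pi$. We assume from now on that $T^*<\infty$, and we show that $w$ is bounded. In this section, constants may depend on $\bfv_0$ and $T^*$.

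Up to sign, $w_0(r,s)$ is the value of $\omega_0^{1,n+2}$ at $r\bfe_1+s\bfe_{n+2}$. This is a smooth function that is odd in each of the two variables. Hence there are $A$ and $R_0$ with
\begin{equation}\label{eq:data}
|w_0|\le A\,rs\,\mathbf 1_{\{r,s\le R_0\}} .
\end{equation}
It follows that $\xi_0\in L^p$ whenever $p(m-1)<m+1$. So the following conserved norms are finite:
\begin{equation}\label{eq:Lp}
\nrm{\xi}_{L^1},\quad \nrm{\xi}_{L^{9/5}},\quad\text{and, if }m\le2,\quad\nrm{\xi}_{L^{5/2}} .
\end{equation}
We write $(r_t,s_t)=\Phi_t(r_0,s_0)$, and we consider only trajectories with $(r_0,s_0)\in(0,R_0]^2$. These carry all the vorticity. Along them, \eqref{eq:data} gives
\begin{equation}\label{eq:lagrange}
|w(t,r_t,s_t)|\le A\,\frac{r_t^n}{r_0^{n-1}}\,\frac{s_t^m}{s_0^{m-1}} .
\end{equation}

\subsection{The velocity near an axis}

We separate the contribution of the vorticity closest to the point, namely
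\[
\mathcal N(t,r,s)=\frac1s\iint_{\{D<s/2\}}\frac{|w(t,\bar r,\bar s)|}{D}\,d\bar rd\bar s .
\]

\begin{lem}\label{lem:axis}
Let $m\in\{2,3\}$. There is $C_0$ such that, for $r>0$, $0<s\le1$ and $t<T^*$,
\begin{equation}\label{eq:axis}
|\bfu|\le C_0(1+r+\mathcal N),\qquad \frac{|u^s|}{s}\le C_0\big((1+r)^2+\mathcal N\big).
\end{equation}
If $m=2$, then in addition $\mathcal N\lesssim(1+r)^{6/5}s^{2/5}$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:axis}]
We use Lemma \ref{lem:kernel} and $|w|\,d\bar rd\bar s=|\xi|\,d\mu$. In both estimates, the region $D<s/2$ contributes $\lesssim\mathcal N$, and the region $D>1$ contributes $\lesssim\Gamma$.

For $s/2\le y\le1$ we have $\mu(\{D\le y\})\lesssim(1+r)^ny^{m+2}$. Applying H\"older's inequality on dyadic shells, we get
\[
\int_{\{s/2\le D\le1\}}\frac{|\xi|}{D^k}\,d\mu\lesssim\nrm{\xi}_{L^p}(1+r)^{n/p'}\sum_{j\ge0}2^{-j\left(\frac{m+2}{p'}-k\right)} .
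\]
For $k=1$ we take $p=9/5$, so that $1/p'=4/9$. For $k=2$ we take $p=9/5$ if $m=3$, and $p=5/2$ if $m=2$. The corresponding values of $(m+2)/p'$ are at least $16/9$ when $k=1$, and they are $20/9$ and $12/5$ when $k=2$. So the series converges in each case. Since $n\le2$, the exponent $n/p'$ is at most $k$. By \eqref{eq:Lp}, this proves \eqref{eq:axis}.

Now let $m=2$. For $y\le s/2$ we have $\mu(\{D\le y\})\lesssim(1+r)^2s^2y^2$. Summing over $y=2^{-j}s$ with $j\ge1$, we obtain
\[
\mathcal N\lesssim\frac{\nrm{\xi}_{L^{5/2}}}{s}\sum_y\frac{\big((1+r)^2s^2y^2\big)^{3/5}}{y}\lesssim(1+r)^{6/5}s^{2/5}.\qedhere
\]
\end{proof}

\subsection{Confinement of the particles near an axis}

\begin{prop}\label{prop:confine}
Let $m\in\{2,3\}$. There are $\delta,K,R_1>0$ such that every trajectory with $s_0<\delta$ satisfies
\[
r_t\le R_1,\qquad s_t\le Ks_0\qquad\text{for all }t<T^* .
\]
If $n=m=2$, the same holds with $r$ and $s$ interchanged.
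\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:confine}]
Define $R_1$ and $K$ by
\[
1+R_1=2(1+R_0)e^{2C_0T^*},\qquad K=\exp\big(C_0((1+R_1)^2+1)T^*\big).
\]
For $\sigma\in(0,1]$, to be chosen below, let
\[
H(t)=\sup_{(r_0,s_0)\in(0,R_0]^2}\frac{\min\{s_t,\sigma\}}{s_0}.
\]
Then $H(0)\le1$. The function $H$ is continuous on $[0,T^*)$, because $|\frac d{dt}\log s_t|\lesssim\nrm{\nb\bfv(t)}_{L^\infty}$.

We claim that, for a suitably small $\sigma$ independent of $t$,
\begin{equation}\label{eq:claim}
H(t)\le2K\quad\Longrightarrow\quad\mathcal N(t,\cdot)\le1\ \text{ on }(0,R_1]\times(0,\sigma].
\end{equation}
If $m=2$, this follows from the last assertion of Lemma \ref{lem:axis}. If $m=3$, then $n=1$. Let $(r,s)$ lie in the rectangle, and consider a trajectory that is within distance $s/2$ of this point at time $t$. Then $s_t\le3\sigma/2$, and so $s_t\le\frac32\min\{s_t,\sigma\}\le3Ks_0$. By \eqref{eq:lagrange},
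\[
|w(t,r_t,s_t)|\le A\,r_ts_t\,(s_t/s_0)^2\lesssim K^2(1+R_1)\sigma .
\]
Hence $\mathcal N\lesssim K^2(1+R_1)\sigma$, and \eqref{eq:claim} holds for small $\sigma$.

Fix such a $\sigma$, and put $\delta=\sigma/K$. Suppose that $H\le2K$ on $[0,t_1]$, and consider a trajectory with $s_0<\delta$. As long as it stays in the rectangle and $t\le t_1$, \eqref{eq:axis} and \eqref{eq:claim} give
\[
\Big|\frac{dr_t}{dt}\Big|\le2C_0(1+r_t),\qquad \Big|\frac d{dt}\log s_t\Big|\le C_0\big((1+R_1)^2+1\big).
\]
Therefore $1+r_t\le\frac12(1+R_1)$ and $s_t\le Ks_0<\sigma$. So the trajectory cannot leave the rectangle, and these bounds hold on all of $[0,t_1]$. For a trajectory with $s_0\ge\delta$, we trivially have $\min\{s_t,\sigma\}\le Ks_0$.

We have shown that $H\le2K$ on $[0,t_1]$ implies $H\le K$ on $[0,t_1]$. By continuity, $H\le K$ on $[0,T^*)$, and the bounds above hold for all $t<T^*$. When $n=m=2$, the hypotheses are symmetric in $r$ and $s$, which gives the last statement.
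\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GWP}]
We first show that
\begin{equation}\label{eq:wb}
|w|\le C(1+b)\qquad\text{on }[0,T^*)\times\Pi .
\end{equation}
Consider the two factors in \eqref{eq:lagrange}. If $m=1$ or $s_0\ge\delta$, the second factor is $\lesssim s_t^m$. Otherwise, Proposition \ref{prop:confine} shows that it is at most $K^m\delta$ and that $r_t\le R_1$. In the same way, the first factor is $\lesssim r_t^n$ if $n=1$ or $r_0\ge\delta$. Otherwise it is bounded, and $s_t\le R_1$. So on each trajectory, either the product of the two factors is $\lesssim r_t^ns_t^m$, or both factors are bounded. This proves \eqref{eq:wb}.

Since $N\le4$, Lemma \ref{lem:velocity} now gives $|\bfv(t,\bfx)|\lesssim1+|\bfx|$ on $[0,T^*)\times\bbR^d$. By Gr\"onwall's inequality, the support of $w$ stays in a fixed ball. Then \eqref{eq:wb} shows that $w$ is bounded on $[0,T^*)\times\Pi$, which contradicts $T^*<\infty$.
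\end{proof}

\end{document}
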